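\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\co}[1]{\langle #1\rangle}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{$q$-necklace polynomials: cyclic shifts and parity-unimodality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a composition $\alpha$ of $n$ whose parts have greatest common divisor $\delta$, and let $N_\alpha(q)$ be the $q$-multinomial coefficient of $\alpha$ multiplied by $[\delta]_q/[n]_q$. We prove that $(1+q)N_\alpha(q)$ is unimodal. When $\delta=1$, the polynomial $N_\alpha$ is a $q$-count of necklaces, and we obtain Stucky's conjecture that its even and odd coefficients form unimodal sequences. When $\alpha$ has two parts, we obtain a conjecture of Xin and Zhong on rational $q$-Catalan polynomials whose parameters need not be coprime.

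The two-part case is deduced from known results on knot homology. The general case follows by induction on the number of parts. Cyclic shifts control the outer coefficients, and stabilizers give the Fourier estimate that controls the middle ones.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and motivation}

A polynomial is \emph{unimodal} if its coefficients weakly increase and then weakly decrease. It is \emph{parity-unimodal} if this holds separately for the coefficients of even degree and for those of odd degree. Write $[k]=1+q+\dots+q^{k-1}$ and $[k]!=[1][2]\cdots[k]$, and let $\gauss{m}{k}=[m]!/([k]![m-k]!)$ be the \emph{Gaussian polynomial}. For a composition $\alpha=(\alpha_1,\dots,\alpha_\ell)$ of $n$ into positive parts, put $\delta=\gcd(\alpha)$ and define the \emph{$q$-necklace polynomial}
\[
N_\alpha(q)=\frac{[\delta]}{[n]}\cdot\frac{[n]!}{[\alpha_1]!\cdots[\alpha_\ell]!}.
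\]
If $\delta=1$, rotation acts freely on the words with $\alpha_i$ letters of colour $i$, so $N_\alpha(1)$ counts necklaces. If $s,t$ are coprime, $N_{(s,t)}$ is the \emph{rational $q$-Catalan polynomial}, and $N_{(s,t)}(1)$ counts simultaneous $(s,t)$-core partitions \cite{Anderson}.

Sylvester proved that Gaussian polynomials are unimodal (see \cite{Stanley}). Division by $[n]$ keeps the coefficients nonnegative \cite{Andrews,RSW}, but it can destroy unimodality. For instance, $N_{(2,3)}=1+q^2$, and $N_{(2,2,3)}$ has coefficients $1,1,3,3,5,4,5,3,3,1,1$.

Xin and Zhong \cite{XZ} conjectured that $N_{(a,b)}$ is always parity-unimodal, and proved this when one parameter is small. Stucky \cite{Stucky} conjectured the same for every $\alpha$ with $\delta=1$. He proved it for the rational $q$-Schr\"oder polynomials, that is, for $\alpha=(k,a-k,b-k)$ with $\gcd(a,b)=1$ \cite[Theorem 1.2]{Stucky}. His proof uses the $\mathfrak{sl}_2$-action on finite-dimensional representations of rational Cherednik algebras \cite{BEG}, which exist only under this coprimality condition. Related questions for factorial ratios were raised by Warnaar and Zudilin \cite{WZ}, and Qin \cite{Qin} recently proved that the $q$-super Catalan polynomials are unimodal. To our knowledge, Stucky's theorem is the strongest earlier result on the two conjectures. We prove both.

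\begin{theorem}[{conjectured by Xin and Zhong \cite[Conjectures 3 and 4]{XZ}}]\label{THM:two}
Fix any $a,b\ge1$. Then
\[
N_{(a,b)}(q)=\frac{[\gcd(a,b)]}{[a+b]}\gauss{a+b}{a}
\]
is parity-unimodal.
\end{theorem}

\begin{theorem}[{conjectured by Stucky \cite[Conjecture 1.1]{Stucky}}]\label{THM:necklace}
Fix a composition $\alpha$ of $n$ with $\gcd(\alpha)=1$. Then
\[
N_\alpha(q)=\frac{[n-1]!}{[\alpha_1]!\cdots[\alpha_\ell]!}
\]
is parity-unimodal.
\end{theorem}

Both follow from a statement that restricts neither the number of parts nor their greatest common divisor.

\begin{theorem}\label{THM:main}
Fix any composition $\alpha$. Then $(1+q)N_\alpha(q)$ is unimodal.
\end{theorem}

The proof uses two classical ideas that also appear in Wang's paper \cite{Wang} on simultaneous cores, which builds on Johnson's \emph{$z$-coordinates} \cite{Johnson}. First, a cyclic shift of $z=(z_j)$ changes $\sum_j jz_j$ by a fixed residue. Second, the stabilizer attached to $z$ has order $\prod_j z_j!$, so stabilizer weights convert between sums over compositions and multinomial sums.

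We use the first idea to split off from $N_\alpha$ a factor of small degree with nonnegative coefficients (Proposition \ref{PROP:shift}). By induction, this handles all coefficients outside a central window. We use the second to bound Gaussian polynomials away from the positive real axis (Proposition \ref{PROP:stab}), which leads to log-concavity inside the window. That estimate needs $\alpha$ to be large. However, the window has to be examined only when $\alpha$ is divisible in a specific pattern by at least six distinct primes, and this makes $\alpha$ large enough (Lemma \ref{LEM:large}). No cases are left to a computer search.

\begin{remark}
The base case $\ell=2$ is assembled from the substantial results quoted in Section \ref{SEC:paths}. Our contribution there is to notice that they express $N_{(a,b)}$ as a sum of $\gcd(a,b)$ characters of $SL_2$.
\end{remark}

\subsection{Outline of paper}

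Section \ref{SEC:z} fixes notation and records the two facts on cyclic shifts and stabilizers. Section \ref{SEC:paths} states what we need about lattice paths under a line. Section \ref{SEC:inputs} contains the arithmetic and analytic estimates. Section \ref{SEC:proofs} proves Theorem \ref{THM:main}, first for two parts and then in general. Section \ref{SEC:future} lists some remaining questions.

\section{Background: unimodality, cyclic shifts and stabilizers}\label{SEC:z}

\subsection{Palindromic polynomials}

If $f$ is palindromic of degree $D$ and $x\in D/2+\ZZ$, let $f\co{x}$ be the coefficient of $q^{D/2+x}$ in $f$. Thus $f\co{x}=f\co{-x}$. When $f$ has nonnegative coefficients, $(1+q)f$ is unimodal if and only if
\begin{equation}\label{EQ:step}
f\co{x-1}\ge f\co{x+1}\qquad\text{for all }x\ge0.
\end{equation}
By symmetry, \eqref{EQ:step} implies that $f$ is parity-unimodal. So Theorem \ref{THM:main} implies Theorems \ref{THM:two} and \ref{THM:necklace}.

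A product of palindromic unimodal polynomials with nonnegative coefficients is again unimodal \cite[Proposition 1]{Stanley}. With Sylvester's theorem, this gives the following.

\begin{lemma}\label{LEM:product}
If a palindromic polynomial with nonnegative coefficients satisfies \eqref{EQ:step}, then so does its product with any Gaussian polynomial.
\end{lemma}

\subsection{Cyclic shifts}

To \emph{merge} two parts of a composition is to replace them by their sum.

\begin{proposition}[{cf.\ \cite[Section 4.3]{Wang}; \cite{Andrews,RSW}}]\label{PROP:shift}
Fix $\alpha$, let $\alpha'$ be obtained by merging two parts $b,c$, and put $\delta'=\gcd(\alpha')$. Then
\[
N_\alpha=N_{\alpha'}\cdot Y,\qquad Y=\frac{1-q^\delta}{1-q^{\delta'}}\gauss{b+c}{b},
\]
and $Y$ is a palindromic polynomial of degree at most $bc$ with nonnegative coefficients. In particular, $N_\alpha$ is a palindromic polynomial with nonnegative coefficients.
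\end{proposition}

\begin{proof}
The factorization follows from the definition. Put $m=b+c$, so that $\delta'\mid m$ and $\gcd(\delta',b)=\delta$. We have
\[
q^{\binom b2}\gauss{m}{b}=\sum_z q^{\sum_j jz_j},
\]
where $z=(z_0,\dots,z_{m-1})\in\{0,1\}^m$ runs over the vectors with sum $b$. A cyclic shift of $z$ adds $b$ to $\sum_j jz_j$ modulo $m$. So at an $m$th root of unity $\zeta$, the sum equals $\zeta^b$ times itself, and it vanishes unless $\zeta^b=1$. Each root of $1-q^{\delta'}$ is therefore a root of $\gauss mb$ or of $1-q^\delta$. These roots are simple, so $Y$ is a polynomial. It is palindromic of degree $bc+\delta-\delta'\le bc$.

For positivity we use the argument of \cite{Andrews,RSW}. By Sylvester's theorem, $(1-q^\delta)\gauss mb$ has nonnegative coefficients in degrees at most $(bc+\delta)/2$. Multiplying by $1+q^{\delta'}+q^{2\delta'}+\cdots$ shows that the same holds for $Y$. This range contains the lower half of $Y$, so all its coefficients are nonnegative. The last assertion follows by induction from $N_{(n)}=1$.
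\end{proof}

\subsection{Stabilizers}

The identity in the next proof is P\'olya's cycle index formula. We derive it by counting stabilizers; compare the inverse-stabilizer weighting of \cite{Wang}.

\begin{proposition}\label{PROP:stab}
Fix integers $A,\mu\ge1$ and a complex number $q$ with $|q|=r\in(0,1)$. Put
\[
G(q)=\gauss{A+\mu}{\mu},\qquad p_k(q)=\sum_{j=0}^A q^{jk},\qquad p=p_1(r),\qquad \beta=\frac{|p_1(q)|}{p}.
\]
Then $G(r)\ge p^\mu/\mu!$. Moreover, for $0<u<1$,
\begin{equation}\label{EQ:cycle}
|G(q)|\le u^{-\mu}\exp\Bigl(\beta pu+\sum_{k\ge2}\frac{p_k(r)u^k}{k}\Bigr)=u^{-\mu}H(u)\,e^{-(1-\beta)pu},
\end{equation}
where $H(u)=\sum_{k\ge0}\gauss{A+k}{k}_{q=r}u^k$.
\end{proposition}

\begin{proof}
We have $G(q)=\sum_z q^{\sum_j jz_j}$, summed over weak compositions $z=(z_0,\dots,z_A)$ of $\mu$. There are $\mu!/\prod_j z_j!$ words $w\in\{0,\dots,A\}^\mu$ with letter multiplicities $z$, and each has a stabilizer of order $\prod_j z_j!$ in $S_\mu$. Hence
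\[
G(q)=\frac1{\mu!}\sum_w|\operatorname{Stab}(w)|\,q^{w_1+\dots+w_\mu}
=\frac1{\mu!}\sum_{\pi\in S_\mu}\ \prod_{\text{cycles $C$ of $\pi$}}p_{|C|}(q).
\]
Keeping only the identity permutation gives the lower bound for $G(r)$.

By the exponential formula, the last expression is the coefficient of $u^\mu$ in the series $\exp(\sum_k p_k(q)u^k/k)$. In particular, $H(u)=\exp(\sum_k p_k(r)u^k/k)$. Now use $|p_1(q)|=\beta p$ and $|p_k(q)|\le p_k(r)$, and bound one term of a nonnegative series by its sum.
\end{proof}

\section{Background: paths under a line}\label{SEC:paths}

Let $\Lambda$ be the ring of symmetric functions over $\mathbb{Q}(q,t)$, with the Hall inner product, and put $M=(1-q)(1-t)$. We use the conventions of Blasiak, Haiman, Morse, Pun and Seelinger \cite[Section 3]{BHMPS} for the elliptic Hall algebra and its action on $\Lambda$. This algebra contains a \emph{Negu\c{t} element} $D_{\bw}$ for each nonempty word $\bw$ of integers. For coprime $a_0,b_0\ge1$, it also receives an algebra homomorphism $f\mapsto f[-MX^{a_0,b_0}]$ from $\Lambda$. Only the three theorems below are needed.

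\subsection{Negu\c{t} elements}

Write $\bw\bw'$ for the concatenation of two words. Let $\bw*\bw'$ be the word obtained from $\bw\bw'$ by adding $1$ to the last letter of $\bw$ and subtracting $1$ from the first letter of $\bw'$.

\begin{theorem}[{Negu\c{t} \cite{Negut}; \cite[Section 3.6]{BHMPS}}]\label{THM:Negut}
\leavevmode
\begin{enumerate}
\item For all $\bw,\bw'$ we have $D_{\bw}D_{\bw'}=D_{\bw\bw'}-qt\,D_{\bw*\bw'}$.
\item Fix coprime $a_0,b_0\ge1$. Let $\bc=(c_1,\dots,c_{a_0})$, where $c_i=\lceil ib_0/a_0\rceil-\lceil(i-1)b_0/a_0\rceil$. Then $e_k[-MX^{a_0,b_0}]=D_{\bc^k}$ for all $k\ge1$, where $\bc^k$ is the concatenation of $k$ copies of $\bc$.
\end{enumerate}
\end{theorem}

Part (1) is immediate from the definition of $D_{\bw}$ as the image of the shuffle algebra element $x^{\bw}/\prod_i(1-qt\,x_i/x_{i+1})$. Part (2) is \cite[Proposition 3.6.1]{BHMPS}.

\subsection{The specialization $t=1/q$}

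For $(a,b)=(ga_0,gb_0)$ with $\gcd(a_0,b_0)=1$, put
\begin{equation}\label{EQ:Q}
Q_{a,b}=\sum_{k=0}^{g-1}(-qt)^{-k}\,s_{(k+1,1^{g-1-k})}[-MX^{a_0,b_0}].
\end{equation}
The combination of hook Schur functions in \eqref{EQ:Q} equals $\pm\frac{qt}{qt-1}h_g\bigl[\frac{1-qt}{qt}X\bigr]$. So, up to sign, this is the operator $Q_{a,b}$ of \cite{BGLX}.

\begin{theorem}[Garsia--Leven--Wallach--Xin \cite{GLWX}]\label{THM:GLWX}
At $t=1/q$, the symmetric function $Q_{a,b}\cdot1$ equals $\frac{[g]}{[a]}\,e_b\bigl[X\,[a]\bigr]$, up to a sign and a power of $q$.
\end{theorem}

\subsection{Hard Lefschetz for paths under a line}

Let $L$ be a line of irrational slope through $(0,y_0)$ and $(x_0,0)$, with $x_0,y_0>0$. Consider the highest south-east lattice path from $(0,\lfloor y_0\rfloor)$ to $(\lfloor x_0\rfloor,0)$ that stays weakly below $L$. Let $\bw(L)$ list its numbers of south steps on the lines $x=0,1,\dots,\lfloor x_0\rfloor$, and put
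\[
C_L(q,t)=\bigl\langle D_{\bw(L)}\cdot1,\ e_{\lfloor y_0\rfloor}\bigr\rangle.
\]
By the shuffle theorem for paths under any line \cite{BHMPS}, this is the $q,t$-Catalan polynomial that counts paths under $L$ by area and dinv. It is symmetric in $q$ and $t$.

\begin{theorem}[Caprau--Gonz\'alez--Hogancamp--Mazin \cite{CGHM}, with Gorsky--Hogancamp--Mellit \cite{GHM}]\label{THM:Lefschetz}
The polynomial $C_L(q,t)$ is a nonnegative integer combination of the polynomials $(qt)^i(q^k+q^{k-1}t+\dots+t^k)$ with $i,k\ge0$.
\end{theorem}

\begin{proof}[Derivation from the cited papers]
The main theorems of \cite{CGHM} attach a Coxeter knot to the triangular partition under $L$. They identify the Poincar\'e polynomial of its reduced Khovanov--Rozansky homology, up to a monomial, with the $(q,t,a)$-Schr\"oder polynomial of that partition. The coefficient of $a^0$ in the latter is $C_L(q,t)$.

By \cite{GHM}, the reduced homology of any knot carries an operator with the hard Lefschetz property. This operator preserves the $a$-grading and multiplies the $(q,t)$-weight by $t/q$. Thus each homogeneous component of $C_L(q,t)$ has unimodal coefficients. Symmetry in $q,t$ gives the stated form.
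\end{proof}

\section{Key inputs for computation}\label{SEC:inputs}

Throughout this section $\alpha$ has $\ell\ge2$ parts. Among all divisions of the parts into two groups, with sums $A\ge\mu$, fix one that maximizes $A\mu$. We measure the size of $\alpha$ by
\[
v=A\mu/n.
\]
Then $v\le\mu\le2v$ and $n\ge4v$. For a uniformly random division, the expected product of the two sums is $E/2$, where $E=\sum_{i<j}\alpha_i\alpha_j$. Hence $E\le2nv$.

\subsection{Size of an irreducible composition}

\begin{definition}
A composition with $\ell\ge3$ parts is \emph{irreducible} if its greatest common divisor increases whenever one part is deleted, and also whenever two parts are merged.
\end{definition}

For example, $(16107,308,30)$ is irreducible. The three deletions have greatest common divisors $2,3,7$, and the three merges have $13,11,5$.

\begin{lemma}\label{LEM:large}
If $\alpha$ is irreducible, then $v\ge87$.
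\end{lemma}

\begin{proof}
Dividing $\alpha$ by $\delta$ preserves irreducibility and divides $v$ by $\delta$, so assume $\delta=1$. Put $\alpha_0=n$. For each pair $\{i,j\}\subset\{0,\dots,\ell\}$, irreducibility supplies a prime $P_{ij}$ that divides $\alpha_k$ for all $k\notin\{i,j\}$. Indeed, we delete $\alpha_j$ if $i=0$, and we merge $\alpha_i,\alpha_j$ if $i,j\ge1$.

A prime dividing all but at most one of $\alpha_0,\dots,\alpha_\ell$ would divide all of them, which is impossible. So $P_{ij}$ divides neither $\alpha_i$ nor $\alpha_j$. The primes $P_{ij}$ are therefore distinct, and each $\alpha_k$ is divisible by $\binom\ell2$ of them.

If $\ell\ge4$, every part is at least $2\cdot3\cdot5\cdot7\cdot11\cdot13=30030$, and $v\ge\mu/2>87$.

If $\ell=3$, call the parts $a\ge b\ge c$, and put $m=b+c$ and $y=a/n\ge1/3$. Each of the six primes divides two of $a,b,c,n$, so $abcn\ge30030^2$. Five of the primes divide $bc$, one of them twice, so $bc\ge2\cdot2310$ and $m\ge136$. Now $v\ge am/n=ym$, which exceeds $87$ if $y\ge4/5$. If $1/3\le y\le4/5$, then $y^3(1-y)^2\ge4/243$, and
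\[
v^4\ge am^2n\cdot y^3(1-y)^2\ge4abcn\cdot\frac4{243}\ge\frac{16\cdot30030^2}{243}>87^4.\qedhere
\]
\end{proof}

\subsection{Zeros and variance}

Put $F(w)=\sum_x N_\alpha\co{x}e^{xw}$. Product expansions like the next one are standard for polynomials whose roots lie on the unit circle; see for example \cite{HZ}.

\begin{lemma}\label{LEM:zeros}
There is a multiset of real numbers $\rho\ge2\pi/n$ such that
\[
F(w)=F(0)\prod_\rho\Bigl(1+\frac{w^2}{\rho^2}\Bigr).
\]
Put $\sigma^2=2\sum_\rho\rho^{-2}$ and $S=\frac13(n^3-\sum_i\alpha_i^3)$. If $v\ge87$, then
\begin{equation}\label{EQ:variance}
86n^2\le\tfrac{86}{87}S\le12\sigma^2\le2vn^2.
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $N_\alpha$,
\[
F(w)=\frac{\sinh(\delta w/2)\prod_{j=1}^{n-1}\sinh(jw/2)}{\prod_i\prod_{j=1}^{\alpha_i}\sinh(jw/2)}.
\]
Insert Euler's product for $\sinh$. Since $F$ is entire, all factors of the denominator cancel. Each remaining $\rho$ has the form $2\pi k/j$ with $k\ge1$ and $j\le n$.

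Comparing coefficients of $w^2$ in $\log F$ gives
\[
12\sigma^2=\delta^2+\sum_{j<n}j^2-\sum_i\sum_{j\le\alpha_i}j^2=S+E+\delta^2-n^2.
\]
As $0\le E+\delta^2\le n^2$, we get $S-n^2\le12\sigma^2\le S$. Merging parts decreases $S$, so $S\ge A\mu n=vn^2$. Also $S=nE-\sum_{i<j<k}\alpha_i\alpha_j\alpha_k\le2vn^2$. These bounds give \eqref{EQ:variance}.
\end{proof}

\subsection{Gaussian polynomials off the real axis}

We will use the identity
\begin{equation}\label{EQ:modulus}
\frac{|1-e^{-\tau+i\theta}|^2}{(1-e^{-\tau})^2}=1+\frac{\sin^2(\theta/2)}{\sinh^2(\tau/2)}\qquad(\tau>0).
\end{equation}

\begin{lemma}\label{LEM:minor}
Suppose $v\ge87$, and let $G=\gauss n\mu$. Fix $0<T\le2\pi/\sqrt5$ and $7\le\xi\le\pi n$. Put $r=e^{-T/n}$ and $q=re^{i\xi/n}$. Then
\[
\frac{|G(q)|}{G(r)}\le
\begin{cases}
4.2v\,e^{-0.3v}&\text{if }\xi\ge7,\\
4.2v\,e^{-0.64v}&\text{if }\xi\ge20,\\
2v\,(26v/\xi)^{v/2}&\text{if }\xi\ge200v.
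\end{cases}
\]
\end{lemma}

We use the notation of Proposition \ref{PROP:stab}, and put $\tau=T/n$. Note that $T\le2.81$, $T^2\le7.9$ and $n\ge348$. Since $p_1(q)=(1-q^{A+1})/(1-q)$ and $A\ge n/2$, identity \eqref{EQ:modulus} gives
\[
\beta^2\le\frac{T^2+16}{T^2+\kappa^2},\qquad
\kappa=\frac{T\sin(\xi/2n)}{\sinh(\tau/2)}\ge0.9999\cdot2n\sin\frac{\xi}{2n}.
\]
Thus $\kappa\ge6.99$ for $\xi\ge7$, $\kappa\ge19.9$ for $\xi\ge20$, and $\kappa\ge0.63\xi$ throughout. For fixed $\kappa>4$, the bound for $\beta^2$ increases with $T$. Therefore
\begin{equation}\label{EQ:beta}
\beta\le0.65\ \text{ for }\xi\ge7,\qquad\beta\le0.25\ \text{ for }\xi\ge20,\qquad\beta\le8/\xi.
\end{equation}

\begin{proof}[Proof of the first two cases]
Take $u=(1-r^\mu)/(1-r^n)$ in \eqref{EQ:cycle}, and let $H_k$ be the term of degree $k$ in $H(u)$. Then $H_\mu=u^\mu G(r)$. The ratio
\[
\frac{H_k}{H_{k-1}}=u\,\frac{1-r^{A+k}}{1-r^k}
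\]
decreases with $k$ and equals $1$ at $k=\mu$, so $H_\mu$ is a largest term. At $k=2\mu$ the ratio equals
\[
1-\frac{r^\mu}{1+r^\mu}\cdot\frac{1-r^A}{1-r^n}\le\frac{10}{11},
\]
because $r^\mu\ge e^{-T/2}\ge0.245$ and $(1-r^A)/(1-r^n)\ge A/n\ge1/2$. Hence $H(u)\le(2\mu+10)H_\mu\le4.2vH_\mu$.

Next, $p\ge(1-r^A)/\tau$. Using $\coth y\le1/y+y/3$ and $n\ge4v$, we obtain
\[
pu\ge\frac{2/\tau}{\coth(\mu\tau/2)+\coth(A\tau/2)}\ge\frac1{1/v+n\tau^2/12}\ge\frac v{1+T^2/48}\ge0.858v.
\]
So \eqref{EQ:cycle} gives $|G(q)|/G(r)\le4.2v\,e^{-0.858(1-\beta)v}$. Now apply \eqref{EQ:beta}.
\end{proof}

\begin{proof}[Proof of the third case]
We have $p\ge n(1-e^{-T/2})/T\ge n/4\ge\xi/(4\pi)$. Thus $\gamma=\sqrt{\mu/p}$ satisfies $\gamma\le\sqrt{8\pi v/\xi}<1/2$. Take $u=\gamma^2/(\beta+\gamma)\le\gamma$ in \eqref{EQ:cycle}. Since $p_k(r)\le p$ and $u<1/2$, the exponent there is at most
\[
\beta pu+pu^2=\mu\Bigl(\frac\beta{\beta+\gamma}+\frac{\gamma^2}{(\beta+\gamma)^2}\Bigr)\le\mu.
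\]
Together with $G(r)\ge p^\mu/\mu!$, this gives
\[
\frac{|G(q)|}{G(r)}\le\mu!\,(e/\mu)^\mu(\beta+\gamma)^\mu\le\mu(\beta+\gamma)^\mu,
\]
where the last step holds because $\mu\ge8$. Finally, $\beta+\gamma\le8/\xi+\sqrt{8\pi v/\xi}\le\sqrt{26v/\xi}<1$, and $v\le\mu\le2v$.
\end{proof}

\subsection{Log-concavity near the middle}

The next proof tilts the coefficients exponentially and estimates a second difference by Fourier inversion. This method is standard; compare Odlyzko and Richmond \cite{OR} and, for Gaussian polynomials, Melczer, Panova and Pemantle \cite{MPP}. We need constants that are uniform in $\alpha$.

\begin{proposition}\label{PROP:concave}
Suppose $v\ge87$. Then
\[
N_\alpha\co{x}^2>N_\alpha\co{x-1}\,N_\alpha\co{x+1}
\]
for every $x\in\frac12\deg N_\alpha+\ZZ$ with $|x|\le2.34\,\sigma^2/n$.
\end{proposition}

\begin{proof}[Reduction to an integral]
Assume $x\ge0$. We have $(\log F)'(\tau)=\sum_\rho2\tau/(\rho^2+\tau^2)$. At $\tau_1=2\pi/(\sqrt5\,n)$ this is at least $\frac56\sigma^2\tau_1>2.34\,\sigma^2/n$. So there is $\tau\in[0,\tau_1]$ with $(\log F)'(\tau)=x$. Note that $\tau^2\le\rho^2/5$ for every $\rho$. Put
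\[
P(k)=\frac{N_\alpha\co{k}e^{k\tau}}{F(\tau)},\qquad
\phi(\theta)=\sum_kP(k)e^{i(k-x)\theta}=\frac{F(\tau+i\theta)}{F(\tau)}e^{-ix\theta}.
\]
By the AM--GM inequality, it suffices to prove $2P(x)>P(x-1)+P(x+1)$. By Fourier inversion, this is equivalent to
\[
I=\sigma^3\int_0^\pi2(1-\cos\theta)\Real\phi(\theta)\,d\theta>0.
\]
Write $y=\sigma\theta$, $\lambda=2\pi\sigma/n$ and $\eta=y/\lambda$. Then $\theta/\rho\le\eta$ for every $\rho$, and \eqref{EQ:variance} gives $\lambda\ge16.8$. We divide the integral at $y=3.9$ and at $\theta=7/n$.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[The range $y\le3.9$]
Let $\omega$ run over the numbers $i\theta/(\tau\pm i\rho)$. By the choice of $\tau$, we have $\log\phi=\sum_\omega(\log(1+\omega)-\omega)$. Also $|\omega|\le\eta<1$ and $\sum_\omega|\omega|^2\le y^2$. Hence
\[
\log\phi(\theta)=-\theta^2\sum_\rho\frac{\rho^2-\tau^2}{(\rho^2+\tau^2)^2}+R,\qquad
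|R|\le\frac{\eta y^2}{3(1-\eta)}=\frac{y^3}{3(\lambda-y)}.
\]
The first term is real and at least $-y^2/2$. For $y\le3.9$ we have $|R|<1.54<\pi/2$, so $\Real\phi>0$. For $y\le2$ we have $|R|\le0.181$, so $\Real\phi\ge0.82\,e^{-y^2/2}$; here also $2(1-\cos\theta)\ge0.99\,\theta^2$. The contribution of this range to $I$ is therefore at least
\[
0.99\cdot0.82\int_0^2y^2e^{-y^2/2}\,dy\ge0.99\cdot0.82\cdot0.925>0.75.
\]
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[The range $y\ge3.9$, $\theta\le7/n$]
Here $\eta\le7/(2\pi)<1.115$. Fix $\rho$, and put $s=\tau/\rho$ and $h=\theta/\rho$. The corresponding factor of $|\phi|^2$ is
\[
1-\frac{h^2(2-2s^2-h^2)}{(1+s^2)^2}\le\exp\Bigl(-\frac{h^2(1.6-\eta^2)}{1.44}\Bigr).
\]
Since $\sum_\rho h^2=y^2/2$, we get $|\phi|\le\exp(-y^2(1.6-\eta^2)/5.76)$. Thus $|\phi|\le e^{-0.234y^2}$ for $\eta\le1/2$, and $|\phi|\le e^{-0.058\lambda^2}$ for $1/2\le\eta\le1.115$. Using $2(1-\cos\theta)\le\theta^2$, we see that this range contributes at most
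\[
\int_{3.9}^\infty y^2e^{-0.234y^2}\,dy+\frac{(1.115\lambda)^3}{3}e^{-0.058\lambda^2}<0.271+0.001
\]
in absolute value. For the first term we used
\[
\int_B^\infty y^2e^{-cy^2}\,dy\le e^{-cB^2}\Bigl(\frac B{2c}+\frac1{4c^2B}\Bigr).
\]
The second term decreases for $\lambda\ge16.8$.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[The range $\theta\ge7/n$]
Put $\tau_*=\max(\tau,1/(2n))$, $r=e^{-\tau_*}$, $q=re^{i\theta}$ and $\xi=n\theta$. By Lemma \ref{LEM:zeros}, $|F(\tau+i\theta)|$ increases with $\tau\ge0$, and
\[
\frac{F(\tau_*)}{F(\tau)}\le\frac{F(1/(2n))}{F(0)}\le e^{\sigma^2/(8n^2)}\le e^{v/48}.
\]
As $N_\alpha$ is palindromic, it follows that $|\phi(\theta)|\le e^{v/48}|N_\alpha(q)|/N_\alpha(r)$.

Now $N_\alpha$ is $\frac{1-q^\delta}{1-q^n}\,G(q)$ times two $q$-multinomial coefficients, one for each group of parts. These have nonnegative coefficients. Also $|1-q^n|\ge1-r^n$, and \eqref{EQ:modulus} gives
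\[
\frac{|1-q^\delta|}{1-r^\delta}\le\sqrt{1+\theta^2/\tau_*^2}\le\sqrt{1+4\xi^2}\le2.01\,\xi.
\]
So $|\phi(\theta)|\le2.01\,\xi\,e^{v/48}|G(q)|/G(r)$. By \eqref{EQ:variance}, this range contributes at most
\[
2.01\,(v/6)^{3/2}e^{v/48}\int_7^{\pi n}\xi^3\,\frac{|G(q)|}{G(r)}\,d\xi
\]
in absolute value. Divide the integral at $20$ and $200v$, and apply Lemma \ref{LEM:minor} with $T=n\tau_*$. This gives the upper bound
\[
2.01\,(v/6)^{3/2}e^{v/48}\Bigl(4.2v\,\frac{20^4}4\,e^{-0.3v}+4.2v\,\frac{(200v)^4}4\,e^{-0.64v}+5(200v)^4e^{-v}\Bigr),
\]
where the last term uses $0.13^{1/2}<e^{-1}$ and $2v/(v/2-4)\le5$. After expanding, each of the three terms decreases for $v\ge87$. At $v=87$ the prefactor is less than $680$, and the three terms are less than $0.047$, $0.004$ and $10^{-16}$.

Altogether $I>0.75-0.272-0.052>0$, which proves Proposition \ref{PROP:concave}.
\end{proof}

\section{Proofs of the conjectures}\label{SEC:proofs}

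\subsection{Two parts}

Fix $(a,b)=(ga_0,gb_0)$ with $\gcd(a_0,b_0)=1$. The segment from $(0,b)$ to $(a,0)$ contains the lattice points $(ia_0,b-ib_0)$ for $0\le i\le g$. For $0\le j\le g-1$, let $L_j$ be the line obtained by rotating the segment very slightly clockwise, to an irrational slope, about its point with abscissa $(j+\frac12)a_0$.

\begin{proposition}\label{PROP:sum}
With $D=\deg N_{(a,b)}$, we have
\[
q^{-D/2}N_{(a,b)}(q)=\sum_{j=0}^{g-1}C_{L_j}(q,q^{-1}).
\]
\end{proposition}

\begin{proof}
We first recover Negu\c{t}'s formula \cite{Negut} for $Q_{a,b}$. Take $\bc$ as in Theorem \ref{THM:Negut}. For $j,k\ge0$, let $\bw_{j,k}$ consist of $j+k+1$ copies of $\bc$, with the first $j$ junctions formed by concatenation and the last $k$ by $*$. Put $U_{j,k}=(-qt)^kD_{\bw_{j,k}}$. Theorem \ref{THM:Negut}(1) gives
\[
U_{j,0}\,U_{0,k}=U_{j+1,k}+U_{j,k+1}.
\]
The Pieri rule $e_{j+1}h_{k+1}=s_{(k+1,1^{j+1})}+s_{(k+2,1^j)}$ has the same form, and Theorem \ref{THM:Negut}(2) says that $U_{j,0}=e_{j+1}[-MX^{a_0,b_0}]$. Induction on $k$ therefore gives $U_{j,k}=s_{(k+1,1^j)}[-MX^{a_0,b_0}]$. Substituting in \eqref{EQ:Q} yields
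\[
Q_{a,b}=\sum_{j=0}^{g-1}D_{\bw_{j,g-1-j}}.
\]

The word $\bc^g$ lists the numbers of south steps on $x=0,\dots,a-1$ in the highest path under the original segment. The line $L_j$ passes above $(ia_0,b-ib_0)$ exactly when $i\le j$, and the rotation crosses no lattice point of the first quadrant off the segment. Its highest path thus runs from $(0,b)$ to $(a-1,0)$. For each $i$ with $j<i<g$, avoiding the $i$th lattice point moves one south step from $x=ia_0$ to $x=ia_0-1$. This is the effect of $*$ at the $i$th junction, so $\bw(L_j)=\bw_{j,g-1-j}$. Hence $\langle Q_{a,b}\cdot1,e_b\rangle=\sum_jC_{L_j}(q,t)$.

By the dual Cauchy identity,
\[
\frac{[g]}{[a]}\bigl\langle e_b\bigl[X\,[a]\bigr],e_b\bigr\rangle=\frac{[g]}{[a]}\,h_b(1,q,\dots,q^{a-1})=\frac{[g]}{[a]}\gauss{a+b-1}{b}=N_{(a,b)}.
\]
So Theorem \ref{THM:GLWX} proves the proposition up to a sign and a power of $q$. Both sides have nonnegative coefficients and are invariant under $q\mapsto q^{-1}$, so they are equal.
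\end{proof}

\begin{example}
For $(a,b)=(2,4)$, the two words are $(3,1)$ and $(2,2)$, with polynomials $q+t$ and $q^2+qt+t^2$. At $t=1/q$ their sum is $q^{-2}[5]$, and indeed $N_{(2,4)}=[5]$.
\end{example}

\begin{proof}[Proof of Theorem \ref{THM:main} for two parts]
By Proposition \ref{PROP:sum} and Theorem \ref{THM:Lefschetz}, $q^{-D/2}N_{(a,b)}$ is a sum of Laurent polynomials of the form $q^k+q^{k-2}+\dots+q^{-k}$. In each of them, the coefficient of $q^{x-1}$ is at least that of $q^{x+1}$ for $x\ge0$. So $N_{(a,b)}$ satisfies \eqref{EQ:step}.
\end{proof}

\subsection{Three or more parts}

We prove \eqref{EQ:step} for $N_\alpha$ by induction on $\ell$. The case $\ell=1$ is trivial and the case $\ell=2$ was just proved, so let $\ell\ge3$.

\begin{proof}[Proof of Theorem \ref{THM:main} when $\alpha$ is not irreducible]
Some deletion or merge gives a composition $\alpha'$ with $\ell-1$ parts and the same greatest common divisor. If $\alpha_j$ was deleted, then $N_\alpha=N_{\alpha'}\gauss{n-1}{\alpha_j}$. If $\alpha_i,\alpha_j$ were merged, then $N_\alpha=N_{\alpha'}\gauss{\alpha_i+\alpha_j}{\alpha_i}$. In either case, the inductive hypothesis and Lemma \ref{LEM:product} give \eqref{EQ:step}.
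\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main} when $\alpha$ is irreducible]
Let $\alpha'$ be obtained by merging the two smallest parts $b,c$, and write $N_\alpha=N_{\alpha'}Y$ as in Proposition \ref{PROP:shift}.

First let $x\ge bc/2$. We have
\[
N_\alpha\co{x-1}-N_\alpha\co{x+1}=\sum_kY\co{k}\bigl(N_{\alpha'}\co{x-k-1}-N_{\alpha'}\co{x-k+1}\bigr).
\]
Here $Y\co{k}\ge0$, and $Y\co{k}=0$ unless $|k|\le bc/2$. So only terms with $x-k\ge0$ contribute, and these are nonnegative by the inductive hypothesis.

It remains to treat $0\le x<bc/2$. By Lemma \ref{LEM:large}, $v\ge87$. Put $m=b+c$ and $a=n-m$, so that $a\ge m/2$. Merging all the other parts decreases $S$, so $S\ge(a+b)(a+c)(b+c)=(an+bc)m$. Since $bc\le m^2/4$,
\[
\frac{S}{nbc}\ge\frac{4a}m+\frac m{a+m}\ge\frac83.
\]
The last step holds because $4y+1/(1+y)$ increases for $y\ge1/2$. By \eqref{EQ:variance},
\[
\frac{2.34\,\sigma^2}n\ge\frac{2.34}{12}\cdot\frac{86}{87}\cdot\frac83\,bc>\frac{bc}2.
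\]
Proposition \ref{PROP:concave} now shows that $N_\alpha\co{x}>0$ and $N_\alpha\co{x}^2>N_\alpha\co{x-1}N_\alpha\co{x+1}$ for all $|x|\le bc/2$. Thus the ratio $N_\alpha\co{x+1}/N_\alpha\co{x}$ decreases in this range. By symmetry, it is less than $1$ at $x=0$ when the degree is even, and equals $1$ at $x=-1/2$ when the degree is odd. Hence
\[
N_\alpha\co{x-1}\ge N_\alpha\co{x}\ge N_\alpha\co{x+1}\qquad\text{for }0<x\le bc/2.
\]
At $x=0$, inequality \eqref{EQ:step} is an equality. This completes the induction, and with it the proofs of Theorems \ref{THM:two}, \ref{THM:necklace} and \ref{THM:main}.
\end{proof}

\section{Future work}\label{SEC:future}

Our proof is algebraic for two parts and partly analytic for irreducible compositions.

\begin{question}
Is there a single algebraic or combinatorial proof of Theorem \ref{THM:main}? Is there a proof for two parts that avoids knot homology?
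\end{question}

\begin{remark}
The degree of $N_\alpha$ can be odd, as in $N_{(1,1,1)}=1+q$. So the centred polynomial is not always a character of $SL_2$ in the sense of Proposition \ref{PROP:sum}.
\end{remark}

The factor $1+q$ cannot be dropped in general, as the examples in the introduction show.

\begin{question}
For which $\alpha$ is $N_\alpha$ itself unimodal?
\end{question}

\begin{remark}
Proposition \ref{PROP:concave} does not assume irreducibility. It gives unimodality on a central window whenever $v\ge87$, for instance for rational $q$-Catalan polynomials with both parameters at least $174$. For such $\alpha$, only the outer coefficients are in question.
\end{remark}

Billey, Konvalinka and Swanson \cite{BKS} conjectured parity-unimodality for the major index generating function of the standard Young tableaux of any shape. These polynomials also have all their nonzero roots on the unit circle.

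\begin{question}
Do they admit factorizations like that of Proposition \ref{PROP:shift}, which would reduce the conjecture to a central window?
\end{question}

\end{document}
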